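\documentclass[12pt]{amsart}

\title{Anosov flows from checkerboard graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{microtype,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\begin{abstract}
We construct an Anosov flow on a finite cyclic cover of every Dehn surgery of non-zero slope less than $2g-1$ on a positive braid knot of genus $g\geq 2$. By the same method, all but finitely many $1/n$-surgeries on any non-trivial fibred knot carry Anosov flows, and every non-trivial surgery on the figure-eight knot carries one virtually.
\end{abstract}

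\maketitle

\section{Introduction}

A flow on a closed $3$-manifold is Anosov if it uniformly expands one transverse direction and uniformly contracts another. Which manifolds carry such a flow is an old problem. It is understood for Seifert fibred spaces, where the flows are geodesic flows up to finite covers~\cite{Gh,Ba}, but not for hyperbolic manifolds. Some of these carry no Anosov flow~\cite{RSS}, and it is an open question whether all of them do after passing to a finite cover; see~\cite{Po} and compare~\cite[Problem~3.53]{Ki}.

Dehn surgeries on knots are a natural test for both questions. The classical construction of Goodman and Fried~\cite{Go,Fr} needs the knot to be a closed orbit, and produces slopes on a single line in the Dehn surgery plane. For a hyperbolic fibred knot, it applies to the suspension flow only if the monodromy has no interior singularities. Much more is known about taut foliations, of which the weak stable foliations of Anosov flows are a special case. Extending work of Krishna~\cite{Kr1,Kr2}, Nie recently constructed taut foliations on all surgeries of slope less than $2g-1$ on positive braid knots of genus $g\geq1$~\cite{Ni}. We answer the virtual question for Anosov flows on this range of slopes, with the exception of zero.

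Let $K$ be a knot of genus $g$ in an integral homology sphere. We write non-zero slopes as $r=\pm p/q$, with coprime $p,q>0$, and denote the result of $r$-surgery by $K(r)$. Since $H_1(K(r))=\Z/p\Z$, there is a unique connected cyclic cover
\[
\widetilde K(r)\to K(r)\quad\text{of degree}\quad m=\frac{p}{\gcd\bigl(p,\,(2g-1)q-1\bigr)}.
\]

\begin{theorem}\label{braidthm}
Let $K$ be a positive braid knot of genus $g\geq2$ and let $r=\pm p/q$ be a non-zero slope with $r<2g-1$. Then $\widetilde K(r)$ carries an Anosov flow. In particular, $K(r)$ itself carries one whenever $p$ divides $(2g-1)q-1$.
\end{theorem}

All the flows we construct are smooth and have orientable stable and unstable foliations. No cover is needed for the slopes $1/n$, with $n\neq 0$, nor for the slopes $2g-1-1/q$. The latter approach the bound $2g-1$, from which on the surgeries on an L-space knot have no co-orientable taut foliation at all (see~\cite{Kr2}). The divisibility condition is the one under which Hu showed that the foliations of Roberts and Krishna have vanishing Euler class~\cite{Hu}.

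The proof starts from the work of Baader, Lewark and Liechti~\cite{BLL}, who reconstruct the monodromy of a positive braid from its linking graph. Their key observation is that the Dehn twists may be multiplied in any order that goes exactly once around each bounded region of the graph. We read this condition geometrically. The twist curves can be made straight in a flat structure, and their directions then go exactly once around the circle along each region. Sorting the twists by direction shows that the monodromy rotates a vector field by less than one full turn. A vector field that rotates faster than the monodromy turns out to generate an Anosov flow. This last step works for every fibred knot, with a bound depending on the knot.

\begin{theorem}\label{fibredthm}
Let $K$ be a fibred knot of genus $g\geq1$ in an integral homology sphere. There is an integer $N\geq1$ such that $\widetilde K(r)$ carries an Anosov flow for all slopes with $0<|r|<(2g-1)/N$. In particular, $K(1/n)$ carries an Anosov flow for all but finitely many $n\in\Z$.
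\end{theorem}

Thus every non-trivial fibred knot has infinitely many surgeries with an Anosov flow. For some knots, no bound on the slope is needed.

\begin{theorem}\label{treethm}
Let $K$ be a knot of genus $g$ obtained by plumbing Hopf bands along a tree, with adjacent bands of opposite signs. Then $\widetilde K(r)$ carries an Anosov flow for all non-zero slopes $r=\pm p/q$ with $(2g-1)q\geq2$.
\end{theorem}

The simplest such knot is the figure-eight knot, whose integral surgeries carry Goodman's flows~\cite{Go}. Hence every non-trivial surgery on the figure-eight knot virtually carries an Anosov flow, and the surgeries with $q\equiv1\pmod p$ carry one themselves. For $q\geq2$, this contradicts the assertion in~\cite{Yu} that no non-integral surgery on this knot carries an Anosov flow. We have not located the source of the discrepancy in~\cite{Yu}. In view of it, we prove our criterion for Anosov flows in detail, and we recover the slopes $(q-1)/q$ a second time by classical surgery on a geodesic flow.

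Several ingredients come from elsewhere. The description of Anosov flows by pairs of contact structures goes back to Mitsumatsu~\cite{Mi} and Eliashberg--Thurston~\cite{ET}, and the criterion we use, Lemma~\ref{criterion}, is due to Hozoori~\cite{Ho}; see also Salmoiraghi~\cite{Sa}. Our contact forms are those of Thurston and Winkelnkemper~\cite{TW}, closed up by a contact cut~\cite{Le}. Framings of the fibre surfaces of positive braids were studied by Ferretti~\cite{Fe}. Surgery on closed orbits lying in the fibres of a fibration is used by B\'eguin, Bonatti, Ma and Yu~\cite{BBMY} to find Anosov flows on closed fibred hyperbolic manifolds.

In the next section, we assign angles to the vertices of linking graphs. These are used in Section~\ref{sec:rotation} to bound the rotation of the monodromy. Section~\ref{sec:flows} contains the construction of the flows, and Theorems~\ref{braidthm} and~\ref{fibredthm} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:trees} deals with trees and the figure-eight knot. We end with some problems in Section~\ref{sec:perspectives}.

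\setcounter{tocdepth}{1}
\tableofcontents

\section{Linking graphs and angle functions}
\label{sec:graphs}

An \emph{open book} $(\Sigma,\varphi)$ consists of a compact connected oriented surface and a diffeomorphism that is the identity near the boundary. We compose maps from right to left. The right-handed Dehn twist along a curve $\gamma$ acts on homology by $x\mapsto x+(\gamma\cdot x)\gamma$.

We recall what we need from~\cite{BLL}. Draw a positive braid word as a set of vertical lines, one for each strand, joined by horizontal segments, one for each crossing. The innermost rectangles are called \emph{bricks}. They are the vertices of the \emph{linking graph} $\Gamma$, an oriented plane graph with two kinds of edges. A \emph{vertical} edge joins two consecutive bricks in one column and points downwards. A \emph{slanted} edge joins two bricks in adjacent columns whose height intervals overlap without being nested, and points from the lower brick to the higher one. Every bounded region of $\Gamma$ is bounded by an oriented cycle made of a vertical path and two slanted edges. In particular, the bounded regions have a checkerboard colouring, by the orientation of their boundaries.

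The graph determines a surface $\Sigma_\Gamma$. Take an annulus $A_v$ with an oriented core $\gamma_v$ for every vertex $v$. For every edge $v\to w$, plumb $A_v$ and $A_w$ along a rectangle so that $\gamma_v\cdot\gamma_w=+1$. The rectangles lie on $A_v$ in the cyclic order of the edges around~$v$. Finally, attach one disc for every bounded region. Its boundary runs along the annuli of the corresponding cycle, and it lies on the same side, left or right, of all their cores.

Call an enumeration $v_1,\ldots,v_n$ of the vertices \emph{admissible} if it runs through the boundary of every bounded region in the cyclic order given by the edges. Let $T_i$ be the right-handed Dehn twist along $\gamma_{v_i}$.

\begin{theorem}[{\cite[Theorem~2 and Lemma~3]{BLL}}]\label{bll}
Let $\Gamma$ be the linking graph of a positive braid word with prime closure $L$. For every admissible enumeration, $(\Sigma_\Gamma,T_1T_2\cdots T_n)$ is the open book of~$L$.
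\end{theorem}

\begin{remark}
The order of the factors matters below, and other conventions reverse it. It can be checked on the word $\sigma_1\sigma_2\sigma_1\sigma_2\sigma_1$, whose linking graph is an oriented triangle and whose closure is the torus link $T(2,4)$. Modulo boundary classes, the three cores are $(1,0)$, $(0,1)$ and $(-1,-1)$ in $\Z^2$. The product $T_1T_2T_3$ acts with order four, as it must, whereas $T_3T_2T_1$ acts with infinite order.
\end{remark}

\begin{definition}
An \emph{angle function} on an oriented plane graph assigns to each vertex $v$ an angle $\vartheta(v)\in\R/2\pi\Z$, subject to two conditions.
\begin{itemize}
\item For every edge $v\to w$, the difference $\vartheta(w)-\vartheta(v)$ has a representative in $(0,\pi)$, called the \emph{step} of the edge.
\item The boundary of every bounded region is an oriented cycle whose steps add up to $2\pi$.
\end{itemize}
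\end{definition}

\begin{lemma}\label{angles}
Every linking graph has an angle function and an admissible enumeration such that the angles $\vartheta(v_i)$ are represented by numbers
\[
-2\pi<\vartheta_1\leq\vartheta_2\leq\cdots\leq\vartheta_n<0.
\]
\end{lemma}

\begin{proof}
Let $c(v)$ be the number of the column containing the brick $v$, and let $h(v)$ be the height of its midpoint. Scale the diagram so that all heights lie in $(0,\pi)$, and set
\[
\vartheta(v)=\pi c(v)-h(v).
\]
A vertical edge $v\to w$ points downwards and has step $h(v)-h(w)\in(0,\pi)$. A slanted edge points upwards and has step $\pi+h(v)-h(w)\in(0,\pi)$. Around a bounded region the heights cancel and there are two slanted edges, so the steps add up to $2\pi$.

No angle is zero, so each has a representative in $(-2\pi,0)$. Enumerate the vertices by increasing representative. Along the boundary of a bounded region, the angles go monotonically once around the circle. The enumeration is therefore admissible.
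\end{proof}

\section{The rotation of a monodromy}
\label{sec:rotation}

From now on, $\Sigma$ has connected boundary. Let $e$ be a nowhere vanishing vector field on $\Sigma$, and fix a Riemannian metric. We describe a tangent direction at $x$ by its anticlockwise angle from $e(x)$. The differential of $\varphi$ at $x$ then induces an orientation-preserving diffeomorphism of $\R/2\pi\Z$.

Suppose that $\varphi_*e$ is homotopic to $e$ among nowhere vanishing vector fields. Then these circle maps lift to a smooth family of increasing diffeomorphisms
\[
\Phi_x\colon\R\to\R,\qquad \Phi_x(\vartheta+2\pi)=\Phi_x(\vartheta)+2\pi.
\]
There is a unique such family with $\Phi_x=\mathrm{id}$ for $x$ near $\partial\Sigma$. By uniqueness, the family associated with a composition is the composition of the families.

\begin{definition}
The \emph{rotation} of $\varphi$ with respect to $e$ is the function $\varrho_\varphi\colon\Sigma\to\R$ given by $\varrho_\varphi(x)=\Phi_x(0)$.
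\end{definition}

The maps $\Phi_x$ are increasing and commute with translation by $2\pi$. By induction on $m\geq1$, this gives the following implications for every integer $N$, where all inequalities are meant to hold on the whole surface:
\begin{equation}\label{powers}
\begin{aligned}
\varrho_\varphi>-2\pi N\ &\Longrightarrow\ \varrho_{\varphi^m}>-2\pi Nm,\\
\varrho_\varphi<2\pi N\ &\Longrightarrow\ \varrho_{\varphi^m}<2\pi Nm,\\
\varrho_\varphi\leq0\ &\Longrightarrow\ \varrho_{\varphi^m}\leq0.
\end{aligned}
\end{equation}

\begin{lemma}\label{flat}
Let $\Gamma$ be a linking graph or an oriented plane tree, with an angle function $\vartheta$. Then $\Sigma_\Gamma$ has an area form, a metric and a nowhere vanishing vector field $e$ with the following property. The right-handed twist along each $\gamma_v$ has an area-preserving representative that preserves $e$ up to homotopy, and whose maps $\Phi_x$ fix every representative of $\vartheta(v)$ and satisfy $\Phi_x\leq\mathrm{id}$.
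\end{lemma}

\begin{proof}
Realise $A_v$ as the quotient, by a long translation, of a Euclidean strip with core in direction $\vartheta(v)$. For an edge $v\to w$, glue $A_v$ and $A_w$ by a translation along a parallelogram in which the two strips cross. The cores intersect positively, since the step lies in $(0,\pi)$. If the annuli are long enough, the parallelograms on each annulus can be chosen disjoint and in the prescribed cyclic order. The union of the annuli thus carries a Euclidean metric, an area form, and a constant vector field $e$ of angle zero.

Consider the disc attached for a bounded region, and traverse its boundary with the disc on the left. We move parallel to the cores, either always with or always against their orientation. At each corner we turn left by the step of the corresponding edge. The tangent direction therefore turns by $2\pi$ relative to $e$, which means that $e$ extends over the disc without zeros. Extend the metric and the area form arbitrarily.

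Choose positively oriented Euclidean coordinates $(x_1,x_2)$ on $A_v$, with $x_1$ along the core. Represent the twist by
\[
(x_1,x_2)\mapsto(x_1+\chi(x_2),x_2),
\]
where $\chi$ is non-decreasing, equal to zero near one boundary component and to the length of the core near the other. This map preserves area. Its differential is a shear that fixes the directions $\pm\partial_{x_1}$ and moves all other directions weakly clockwise. The lifts fixing $\vartheta(v)$ extend by the identity outside $A_v$, so they are the maps $\Phi_x$.
\end{proof}

\begin{proposition}\label{oneturn}
The monodromy of a non-trivial positive braid knot has an area-preserving representative $\varphi$ that preserves a nowhere vanishing vector field up to homotopy and satisfies
\[
-2\pi<\varrho_\varphi\leq0.
\]
\end{proposition}

\begin{proof}
Suppose first that the knot is prime. Take the angle function and the enumeration from Lemma~\ref{angles}, and the twists from Lemma~\ref{flat}. By Theorem~\ref{bll}, the monodromy is $\varphi=T_1T_2\cdots T_n$. No twist increases any angle, so $\varrho_\varphi\leq0$.

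For the lower bound, follow the angle $0$ through the twists, beginning with $T_n$. The lifts of $T_i$ are increasing and fix $\vartheta_i$, so they preserve the half-line $[\vartheta_i,\infty)$. These half-lines contain $0$ and grow as $i$ decreases. After the last twist, the angle is therefore at least $\vartheta_1>-2\pi$.

In general, the knot is a connected sum of prime positive braid knots~\cite{Cr}. Its fibre is the boundary connected sum of their fibres, and its monodromy is the product of their monodromies, which have disjoint supports. It remains to extend the vector field, the metric and the area form over the connecting bands.
\end{proof}

\section{Anosov flows from open books}
\label{sec:flows}

For an open book $(\Sigma,\varphi)$, let $M_\varphi$ be the quotient of $\Sigma\times\R$ by the relation $(x,t+1)\sim(\varphi(x),t)$. On its boundary torus, let $\lambda$ be the oriented boundary of $\Sigma$, and let $\mu$ be the circle in the direction of increasing~$t$. We write $M_\varphi(a/b)$ for the Dehn filling along $a\mu+b\lambda$. If $\varphi$ is the monodromy of a fibred knot $K$, then $M_\varphi(r)=K(r)$.

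We say that $\varphi$ is \emph{exact} if it preserves a positive area form $\omega$, and $\varphi^*\beta-\beta$ is exact for some primitive $\beta$ of $\omega$. Powers of exact maps are exact. The aim of this section is the following statement.

\begin{proposition}\label{main}
Let $\Sigma$ have genus $g\geq1$ and connected boundary. Let $\varphi$ be exact and preserve a nowhere vanishing vector field $e$ up to homotopy. Let $k,p,q$ be positive integers with
\[
kp=(2g-1)q-1.
\]
\begin{enumerate}
\item If $\varrho_\varphi<2\pi k$, then $M_\varphi(-p/q)$ carries an Anosov flow.
\item If $\varrho_\varphi>-2\pi k$, then $M_\varphi(p/q)$ carries an Anosov flow.
\end{enumerate}
In both cases, the stable and unstable foliations are orientable.
\end{proposition}

Reversing the orientation of $\Sigma$ changes the signs of $\omega$, $\beta$, $\lambda$ and $\varrho_\varphi$, and exchanges the two statements. It suffices to prove the first one.

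\subsection{Recognising an Anosov flow}

Recall that the Reeb field $R$ of a contact form $\alpha$ is defined by $\alpha(R)=1$ and $d\alpha(R,\cdot)=0$. Its flow preserves~$\alpha$.

\begin{lemma}[compare~\cite{Ho,Sa}]\label{criterion}
Let $\alpha$ be a contact form on a closed $3$-manifold $Y$, and let $X$ be a vector field in $\ker\alpha$ such that
\[
\kappa=d\alpha(X,[R,X])>0
\]
everywhere. Then $X$ generates an Anosov flow with orientable stable and unstable foliations.
\end{lemma}

\begin{proof}
The field $Z=[R,X]$ lies in $\ker\alpha$. Since $\kappa>0$, the fields $X,Z,R$ form a frame. We have $\alpha([X,Z])=-d\alpha(X,Z)=-\kappa$, so there is a function $\delta$ with
\[
[X,R]=-Z,\qquad [X,Z]\equiv-\kappa R+\delta Z\pmod X.
\]
Let $V\equiv yR+zZ\pmod X$ be a vector transported along an orbit of $X$. The equation $[X,V]=0$ gives
\[
y'=\kappa z,\qquad z'=y-\delta z.
\]
The slope $w=z/y$ hence satisfies $w'=1-\delta w-\kappa w^2$. By compactness, there are constants $0<a<b$ such that $w'>0$ when $|w|=a$, and $w'<0$ when $|w|=b$. It follows that the cone $C^+=\{a\leq w\leq b\}$ in $TY/\R X$ is invariant in forward time, and that $C^-=\{-b\leq w\leq-a\}$ is invariant in backward time. On both cones, $|y|$ is comparable to the norm, and $(\log|y|)'=\kappa w$. So vectors in $C^+$ grow at a uniform exponential rate in forward time, and vectors in $C^-$ do so in backward time.

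At a given point, let $E^u$ consist of the vectors whose whole orbit stays in $C^+$, and let $E^s$ consist of those whose whole orbit stays in $C^-$. Each contains a line, since its directions form a nested intersection of non-empty compact sets. If $E^u$ contained two independent vectors, then every vector would decay in backward time, which is false for $E^s$. Thus $E^u$ is a line, and so is $E^s$, by the same argument.

We have found a hyperbolic splitting of $TY/\R X$. A nowhere vanishing vector field on a closed manifold with such a splitting is Anosov~\cite[Proposition~1.1]{Do}. The coordinate $y$ orients $E^u$ and $E^s$.
\end{proof}

The sign of $\kappa$ does not change when $X$ is multiplied by a positive function. Since $\ker\alpha\cong TY/\R R$, it is enough to specify the direction of $X$ modulo $R$.

\subsection{Constructing the contact form}

Choose collar coordinates $(s,\theta)$ near $\partial\Sigma$, where $\varphi$ is the identity. Let $s$ increase outwards and $\theta\in\R/\Z$ increase along $\lambda$. We can arrange that $\omega=ds\wedge d\theta$ and that the value of $s$ on $\partial\Sigma$ is the area of $\Sigma$. Then $\beta-s\,d\theta$ is exact on the collar, by Stokes' theorem. After changing $\beta$ by an exact form supported in the collar, we have $\beta=s\,d\theta$ near the boundary. Write $\varphi^*\beta-\beta=df_0$, with $f_0=0$ near the boundary.

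Now enlarge $\Sigma$ by prolonging the collar up to $s=A$, and extend $\varphi$ by the identity. Take $A$ so large that
\[
f=C+f_0>0,\qquad\text{where }C=qA/p.
\]
The contact form $\alpha=dt+\beta$ on $\Sigma\times\R$ has Reeb field $R=\partial_t$, and is invariant under
\[
D(x,t)=(\varphi(x),\,t-f(x)).
\]
The quotient by $D$ is a copy of $M_\varphi$. Near its boundary we use the coordinates $s$, $\theta$ and $\tau=t/C\in\R/\Z$, in which $\alpha=C\,d\tau+s\,d\theta$.

Choose integers $\bar p,\bar q$ with $\bar pq-\bar qp=1$. Define $u,w\in\R/\Z$ and $\rho\geq0$ by
\[
\tau=pu+\bar pw,\qquad \theta=-qu-\bar qw,\qquad \rho^2=A-s.
\]
The circles in direction $\partial_u$ have class $p\mu-q\lambda$. Collapsing those on the boundary torus gives the closed manifold $Y=M_\varphi(-p/q)$. The torus becomes a circle, the \emph{core}, with a neighbourhood $D^2\times\R/\Z$ on which we use the smooth coordinates $\xi+i\eta=\rho e^{2\pi iu}$ and $w$. There we find
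\[
\alpha=q\rho^2\,du+\Bigl(\frac Ap+\bar q\rho^2\Bigr)dw,
\qquad
R=\frac1C\,(q\,\partial_w-\bar q\,\partial_u).
\]
Both extend smoothly over the core, because $2\pi\rho^2du=\xi\,d\eta-\eta\,d\xi$. Along the core, $\alpha=\frac Ap\,dw$ and $d\alpha=\frac q\pi\,d\xi\wedge d\eta$. So $\alpha$ is a contact form on $Y$, with Reeb field $R$.

\subsection{Choosing the vector field}

We first put the metric and the field $e$ in a normal form near the boundary. This happens inside the added collar, where $\varrho_\varphi=0$, and does not affect the hypothesis. For small $\rho>0$, choose the metric in which the positively oriented frame
\[
\varepsilon_1=\partial_\rho,\qquad\varepsilon_2=-\frac{q}{2\pi\rho}\,\partial_\theta
\]
is orthonormal. By the Poincar\'e--Hopf theorem, $e$ makes $-\chi(\Sigma)=2g-1$ anticlockwise turns relative to this frame as $\theta$ goes once around. We may therefore assume that the angle from $\varepsilon_1$ to $e$ is $2\pi(2g-1)\theta$.
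\medskip

\noindent
\emph{Claim. There is a smooth function $\Theta\colon\Sigma\times\R\to\R$ with $\partial_t\Theta>0$, equal to $2\pi kt/C$ near the boundary, such that}
\begin{equation}\label{equivariance}
\Theta(D(x,t))=\Phi_x(\Theta(x,t))-2\pi k.
\end{equation}

To see this, set
\[
\Theta_0(x,t)=2\pi kt/C,\qquad
\Theta_1(x,t)=\Phi_x^{-1}\bigl(\Theta_0(D(x,t))+2\pi k\bigr).
\]
Both functions have positive $t$-derivative, and they agree near the boundary. The hypothesis $\Phi_x(0)<2\pi k$ says precisely that
\[
\Theta_1(x,f(x))=\Phi_x^{-1}(2\pi k)>0.
\]
On the fundamental domain $\{0\leq t\leq f(x)\}$, choose cut-off functions $\chi_0,\chi_1$ with values in $[0,1]$ that equal one near $t=0$ and near $t=f(x)$, respectively, and have thin disjoint supports. Put
\[
h=\chi_0\,\partial_t\Theta_0+\chi_1\,\partial_t\Theta_1+(1-\chi_0-\chi_1)\,c(x),
\]
where $c(x)$ is determined by $\int_0^{f(x)}h\,dt=\Theta_1(x,f(x))$. If the supports are thin enough, then $c>0$. Near the boundary, $h=2\pi k/C$. The function $\Theta=\int_0^th\,dt$ agrees with $\Theta_0$ near $t=0$ and with $\Theta_1$ near $t=f(x)$. It therefore extends smoothly to $\Sigma\times\R$ by~\eqref{equivariance}, which proves the claim.
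\medskip

For $x$ in the interior of $\Sigma$, let $v(x,t)\in T_x\Sigma$ be the unit vector at angle $\Theta(x,t)$ from $e(x)$. By~\eqref{equivariance}, $d\varphi(v(x,t))$ is a positive multiple of $v(D(x,t))$. So the direction of $v$ modulo $R$ descends to the complement of the core in $Y$. The corresponding section $X=v-\beta(v)R$ of $\ker\alpha$ satisfies
\[
d\alpha(X,[R,X])=\omega(v,\partial_tv)>0,
\]
since $v$ turns anticlockwise as $t$ increases.

It remains to consider the core. Near it, the angle from $\varepsilon_1$ to $v$ is
\[
2\pi\bigl(k\tau+(2g-1)\theta\bigr)=2\pi(-u+jw),\qquad j=k\bar p-(2g-1)\bar q.
\]
Here we used the equation $kp-(2g-1)q=-1$. As $\partial_u=p\,\partial_\tau-q\,\partial_\theta$, the frame $(\varepsilon_1,\varepsilon_2)$ agrees modulo $R$ with the Euclidean polar frame $(\partial_\rho,\frac1{2\pi\rho}\partial_u)$ of the disc $D^2$. Consequently,
\[
v\equiv\cos(2\pi jw)\,\partial_\xi+\sin(2\pi jw)\,\partial_\eta\pmod R.
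\]
The right hand side is smooth and independent of $R$ along the core, so $X$ extends smoothly and without zeros. For small $\rho>0$ we have
\[
d\alpha(X,[R,X])=\frac{2\pi k}{C}\,\omega(\varepsilon_1,\varepsilon_2)=\frac{2kq}{C},
\]
and by continuity the same holds on the core. Hence any nowhere vanishing section of $\ker\alpha$ on $Y$ in this direction satisfies the hypothesis of Lemma~\ref{criterion}. This proves Proposition~\ref{main}.\qed

\begin{remark}
For $\varphi=\mathrm{id}$, the manifold $Y$ is a $k$-fold fibrewise cover of the unit tangent bundle of a genus $g$ orbifold with one cone point of order~$q$. The construction is modelled on its geodesic flow, with $R$ the rotation of the fibres.
\end{remark}

\section{Proof of Theorem~\ref{braidthm} and Theorem~\ref{fibredthm}}
\label{sec:proofs}

Let $K$ be a fibred knot of genus $g\geq1$ in an integral homology sphere, with open book $(\Sigma,\varphi)$. Since $\Delta_K(1)=\pm1$, the map $\varphi^*-\mathrm{id}$ is an automorphism of $H^1(\Sigma;\Z)$. This has two consequences.

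First, every area-preserving representative of $\varphi$ is exact. Indeed, for any primitive $\beta_0$ of $\omega$, the form $\varphi^*\beta_0-\beta_0$ is closed. Choose a closed form $\zeta$ such that $\zeta-\varphi^*\zeta$ lies in the same cohomology class, and take $\beta=\beta_0+\zeta$.

Second, $\varphi$ preserves a nowhere vanishing vector field up to homotopy. The homotopy classes of such fields form an affine space over $H^1(\Sigma;\Z)$. On it, $\varphi$ acts affinely with linear part $\varphi^*$, so there is a fixed point.

Let $r=\pm p/q$ with $(2g-1)q\geq2$, and let $m$ be the degree of $\widetilde K(r)\to K(r)$. Set
\[
p_0=\frac pm,\qquad k=\frac{(2g-1)q-1}{p_0}=m\,\frac{(2g-1)q-1}{p}.
\]
By the definition of $m$, both are positive integers. Over the knot exterior, the cover is the mapping torus of $\varphi^m$. The filling curve $\pm p\mu+q\lambda$ lifts to curves of slope $\pm p_0/q$, and so
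\[
\widetilde K(r)=M_{\varphi^m}(\pm p_0/q).
\]
Proposition~\ref{main} now shows that $\widetilde K(r)$ carries an Anosov flow, provided $\varphi$ preserves area and
\begin{equation}\label{condition}
r<0\text{ and }\varrho_{\varphi^m}<2\pi k,
\qquad\text{or}\qquad
r>0\text{ and }\varrho_{\varphi^m}>-2\pi k.
\end{equation}

For Theorem~\ref{braidthm}, take the representative $\varphi$ from Proposition~\ref{oneturn}. As $g\geq2$, we have $(2g-1)q\geq2$ for every slope. If $r<0$, then~\eqref{powers} gives $\varrho_{\varphi^m}\leq0<2\pi k$. If $0<r<2g-1$, then $p\leq(2g-1)q-1$, which means $k\geq m$. In this case~\eqref{powers} gives $\varrho_{\varphi^m}>-2\pi m\geq-2\pi k$. Either way, \eqref{condition} holds.

For Theorem~\ref{fibredthm}, take any area-preserving representative $\varphi$, which exists by Moser's theorem~\cite{Mo}, and a vector field that it preserves up to homotopy. By compactness, there is an integer $N\geq1$ with $|\varrho_\varphi|<2\pi N$. If $|r|<(2g-1)/N$, then $Np\leq(2g-1)q-1$. Hence $(2g-1)q\geq2$ and $k\geq Nm$, and~\eqref{condition} follows from~\eqref{powers}. For $r=1/n$ we have $m=1$.\qed

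\section{Alternating trees and the figure-eight knot}
\label{sec:trees}

In this section we prove Theorem~\ref{treethm}, and then obtain some of its flows in a different way. The invariant interval in the proof is the one behind Penner's construction of pseudo-Anosov maps~\cite{Pe}.

\begin{proof}[Proof of Theorem~\ref{treethm}]
The fibre surface is a union of annuli plumbed along a tree. The monodromy $\varphi$ is a product of right-handed twists along the cores of the positive bands and left-handed twists along the cores of the negative bands~\cite{St}. Since the graph is a tree, the cores can be oriented so that $\gamma\cdot\gamma'=+1$ whenever $\gamma$ belongs to a positive band and $\gamma'$ to an adjacent negative one. Assign the angle $-\pi/4$ to the positive bands and $\pi/4$ to the negative bands. This is an angle function, and we use the twists provided by Lemma~\ref{flat}.

The lifts of a right-handed twist fix $-\pi/4$ and do not increase any angle. The lifts of a left-handed twist fix $\pi/4$ and do not decrease any angle. All of them map the interval $[-\pi/4,\pi/4]$ into itself. Therefore $|\varrho_{\varphi^m}|\leq\pi/4$ for every $m\geq1$, and~\eqref{condition} holds because $k\geq1$.
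\end{proof}

We now give the independent argument for the slopes $(q-1)/q$, with $q\geq2$, on the figure-eight knot. It uses the following result of Goodman and Fried~\cite{Go,Fr}; see also~\cite{Sh}. Suppose a closed orbit of a transitive Anosov flow on an orientable $3$-manifold has an annulus as its weak stable leaf. Then for every $n\in\Z$, surgery on the orbit with slope $1/n$, relative to the framing given by this leaf, yields a manifold with a transitive Anosov flow. Several orbits can be treated simultaneously.

Glue opposite sides of a regular hyperbolic quadrilateral with angles $\pi/2q$. The result is a torus $O$ with one cone point of order $q$. The two midlines become simple closed geodesics $a$ and $b$ that meet once. Removing a small disc around the cone point leaves a one-holed torus $\Sigma$. Its unit tangent bundle can be identified with $\Sigma\times S^1$ in such a way that the tangent lifts of $a$ and $b$ are $a\times\{t_1\}$ and $b\times\{t_2\}$. The unit tangent bundle of $O$ is a Dehn filling of $\Sigma\times S^1$. Up to sign, the filling slope is its Euler number, which is $\chi(O)=-(q-1)/q$.

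The two lifts are closed orbits of the geodesic flow. Their weak stable leaves are transverse to the circle fibres, so they induce the same framings as the surfaces $\Sigma\times\{t_i\}$. The surgeries above thus replace the trivial monodromy by $T_a^{\,i}T_b^{\,j}$, for arbitrary $i,j\in\Z$, and do not affect the filling slope. For $(i,j)=(1,-1)$ we obtain an Anosov flow on the $\pm(q-1)/q$-surgery on the figure-eight knot. The sign is irrelevant, since this knot is amphichiral.

\begin{remark}
The cases $(i,j)=\pm(1,1)$ provide a test. They give the $(q-1)/q$-surgeries on the two trefoils, which are Seifert fibred with cone orders $(2,3,5q+1)$ and $(2,3,7q-1)$. By~\cite{Gh,Ba}, they can only carry our flows if they are fibrewise covers of unit tangent bundles, in which case the Euler characteristic of the base is an integer multiple of the Euler number. The Euler numbers are $\frac{q-1}{6(5q+1)}$ and $\frac{q-1}{6(7q-1)}$ in absolute value, and the two ratios are indeed $5$ and $7$.
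\end{remark}

\section{Perspectives}
\label{sec:perspectives}

The virtual existence of Anosov flows remains open for closed hyperbolic manifolds in general, and even for the slopes omitted from Theorem~\ref{braidthm}. A sharper bound in Proposition~\ref{oneturn} would extend the range of positive slopes. The slope zero is of a different nature, since the contact form of Section~\ref{sec:flows} does not extend over that filling.

\begin{problem}
Does every hyperbolic surgery on a positive braid knot have a finite cover with an Anosov flow?
\end{problem}

Our vector field $X$ trivialises the contact structure, and this is what forces the divisibility condition. It does not rule out flows of another origin. Theorem~\ref{treethm} reopens the question for the figure-eight knot.

\begin{problem}
Suppose that the $\pm p/q$-surgery on the figure-eight knot carries an Anosov flow with orientable foliations. Is $q\equiv1\pmod p$?
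\end{problem}

Fibredness enters the proof because every orbit of the Reeb flow away from the core returns to the fibre, and gains rotation each time it does. For other knots, some orbits may never meet a Seifert surface.

\begin{problem}
Does every non-trivial knot in $S^3$ have a Dehn surgery that carries an Anosov flow?
\end{problem}

\end{document}
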